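# Square root of gerbe holonomy as a product over triangles

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For a bundle gerbe equivariant under an involution, Gawędzki defined by local formulae a square root of the surface holonomy and a sign-valued $3d$-index. We give a short proof that both are unambiguous, that the first squares to the holonomy, and that it obeys a homotopic formula of Witten's type. A discontinuous choice of gauge turns the local formulae into products of phases attached to single triangles. The four statements then follow from Stokes' theorem and elementary homology.

## I. INTRODUCTION

The two-dimensional Wess-Zumino amplitude may be defined by extending fields to three dimensions [16] or, locally, as the holonomy of a bundle gerbe [7, 15]. Crystals with time-reversal symmetry call for a square root of this amplitude, which expresses the Fu-Kane-Mele invariant and its analogues for driven systems [3, 5]. Related descriptions of those invariants appear in [2, 14].

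Gawędzki wrote a local formula for the square root in [5]. It applies to a gerbe equivariant under an involution whose fixed-point set is 1-connected, and to equivariant maps of a surface. In [6] he proved that

1. the formula does not depend on its auxiliary choices (Proposition 3 of [6]);
2. its square is the holonomy (Lemma 1 of [6]);
3. it equals $e^{\frac i2\int\psi^*H}$ if the map has an equivariant extension $\psi$ to a 3-manifold, $H$ being the curvature of the gerbe (Proposition 4 of [6]);
4. a companion formula defines an unambiguous index $\pm1$ of equivariant maps of 3-manifolds (Proposition 6 of [6]).

His proofs follow a tensor product of parallel transports through each change of a lift or of a simplex and through Pachner moves, with separate calculations for the four statements. We know of no other proof in this generality.

Here we prove the four statements for the same formulae and under the same hypotheses, using no result of [5, 6]. The idea is to trivialize the lines of the gerbe point by point, ignoring continuity. Every small triangle in the target then acquires a phase that is blind to the involution, and the local formula is the product of these phases. This single calculation replaces all the checks of individual moves.

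Describing holonomy by a singular cochain is the idea behind the differential characters of Cheeger and Simons [4], see also [10]. Lupercio and Uribe [13] extended these characters to quotient orbifolds using cycles in the Borel construction, and Gomi [8] studied the descent of gerbes under free actions. Half of a surface with fixed points is not a cycle of that kind. We therefore use ordinary chains modulo the involution, a classical device of the theory of transformation groups [1]. The definitions of Sec. II and the local formulae are Gawędzki's. Our contribution is the construction of the cochain in Sec. IV and the proofs drawn from it.

Secs. II and III fix the notation for gerbes and for chains. Sec. IV contains the main calculation. The square root is treated in Sec. V, the homotopic formula in Sec. VI and the index in Sec. VII.

## II. EQUIVARIANT GERBES AS GROUPOIDS

Maps between manifolds are smooth, and line bundles carry hermitian metrics and unitary connections. A gerbe $\mathcal G=(Y,B,\mathcal L,t)$ over $M$ consists of a surjective submersion $\pi:Y\to M$, a real 2-form $B$ on $Y$, a line bundle $\mathcal L$ of curvature $p_2^*B-p_1^*B$ over
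$$Y^{[2]}=\{(y,y')\mid \pi(y)=\pi(y')\},$$
and an associative multiplication $t:\mathcal L_{y,y'}\otimes\mathcal L_{y',y''}\to\mathcal L_{y,y''}$ preserving metrics and connections. Its curvature is the closed 3-form $H$ with $\pi^*H=dB$. Let $\Theta$ be an involution of $M$ with fixed-point set $M'$.

**Definition 1** [6]. A $\mathbb Z_2$-equivariant extension of $\mathcal G$ is a gerbe built on two copies of $Y$, projected to $M$ by $\pi$ and by $\Theta\circ\pi$. It has the 2-form $B$ on both copies and reduces to $\mathcal G$ on the first. It comes with a lift of the exchange of the copies to an involution of its line bundle that preserves the metric, the connection and the multiplication.

We fix such an extension. Dividing by the exchange leaves two line bundles, namely $\mathcal L$ and a bundle $\mathcal K$ over
$$Z=\{(y,y')\mid \pi(y)=\Theta(\pi(y'))\}.$$
Call the unit vectors of $\mathcal L_{y,y'}$ and of $\mathcal K_{y,y'}$ the *even* and the *odd arrows* from $y$ to $y'$. They form a groupoid, whose products we write from left to right. We shall use two properties.

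**(G1)** The product is $U(1)$-bilinear and adds parities. A product of parallel sections is parallel.

**(G2)** Both bundles have curvature $p_2^*B-p_1^*B$. Thus the transport around the boundary of a triangle $(s,s')$ in $Y^{[2]}$ or in $Z$ is multiplication by $\exp\big(i\int_{s'}B-i\int_sB\big)$.

Since the curvature of $\mathcal K$ is closed, $\Theta^*H=H$. From now on we assume that **$M'$ is connected and simply connected**.

**Lemma 1.** There are exactly two continuous families $\pm n$ of odd arrows $n_y\in\mathcal K_{y,y}$, $y\in\pi^{-1}(M')$, such that
$$n_y^2=1,\qquad g\,n_{y'}=n_y\,g\quad\text{for every arrow $g$ from $y$ to $y'$.}\tag{2.1}$$
They are parallel.

**Proof.** Each $\mathcal K_{y,y}$ contains two arrows of square 1, opposite to each other. These form a double cover of $\pi^{-1}(M')$. Parallel transport preserves the cover by (G1), so its continuous sections are parallel.

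Conjugation by an even arrow depends only on the endpoints of that arrow. It therefore identifies consistently the fibers of the cover along each fiber of $\pi$, and the cover descends to $M'$. There it has exactly two sections. This gives (2.1) for even $g$, and every odd arrow starting at $y$ is $n_y$ times an even one. ∎

The families $\pm n$ are the two trivializations of the flat bundle called $N'$ in [6].

## III. CHAINS MODULO AN INVOLUTION

For a manifold $X$ with an involution $\iota$, let $Q(X)$ be the complex of smooth singular chains in which every simplex $\sigma$ is identified with $\iota\circ\sigma$. Its groups are free abelian on the orbits of simplices, so **division by 2 is unique when it is possible**. Equivariant maps act on these complexes, and invariant forms may be integrated over their elements.

The prism operator, the barycentric subdivision $S$, and the homotopies $T_k$ with $1-S^k=\partial T_k+T_k\partial$ are natural [9, Sec. 2.1], so they act on $Q(X)$. Hence its homology is invariant under equivariant homotopies and satisfies excision for invariant open sets, by the usual proofs.

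Let $\phi:X\to M$ be equivariant, that is $\phi\circ\iota=\Theta\circ\phi$. Call a simplex $\sigma$ *fine* if $\phi\circ\sigma$ or $\Theta\circ\phi\circ\sigma$ lifts to $Y$. For $X=M$ we take $\phi=\mathrm{id}$. Fine simplices span a subcomplex $Q^f(X)$ preserved by $S$ and $T_k$. Since $\pi$ has local sections, every chain becomes fine after enough subdivisions. With any coefficients, a fine boundary $z=\partial w$ is thus the boundary of a fine chain:
$$z=\partial\,(S^kw+T_kz),\qquad k\text{ large}.\tag{3.1}$$

An *invariant triangulation* of $X$ is a smooth triangulation on which $\iota$ acts simplicially and which is the lift of a triangulation of $X/\iota$. A compact manifold with involution, with or without boundary, has a smooth triangulation with a simplicial action [11]. It becomes invariant in our sense, and fine, after barycentric subdivisions. We order the vertices of $X/\iota$, which makes all simplices into singular ones, compatibly with faces and with $\iota$.

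We *select* one simplex in each orbit. For oriented $X$, we denote by $D$ the sum of the selected top simplices, oriented as $X$, and by $[X]$ the sum of all of them. Suppose that $X$ is closed, of dimension $d\ge2$, and that $\iota$ has finitely many fixed points. There are two cases.

If $\iota$ preserves the orientation, then $[X]=D+\iota D$. Hence
$$[X]=2D,\qquad\partial D=0\qquad\text{in }Q(X).\tag{3.2}$$

If $\iota$ reverses it, then $[X]=D-\iota D$, so the ordinary boundary of $D$ is $\iota$-invariant. This boundary equals $E+\iota E$, where $E$ is its part carried by the selected simplices. Hence
$$\partial D=2E,\qquad\partial E=0\qquad\text{in }Q(X).\tag{3.3}$$

Take coefficients $\Lambda=\mathbb Z$ in the first case and $\Lambda=\mathbb Z/2$ in the second, so that $D$ is a cycle in both.

**Lemma 2.** The cycles $D$ and $D'$ obtained from any two fine invariant triangulations, with any selections, differ by a boundary in $Q^f(X)\otimes\Lambda$.

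**Proof.** All homology below has coefficients in $\Lambda$. Let $U$ be a union of disjoint invariant balls around the fixed points, and let a superscript $\circ$ denote the removal of those points. The balls contract equivariantly, so $Q(U)$ has no homology in positive degrees. By this and excision,
$$H_d(Q(X))\cong H_d(Q(X),Q(U))\cong H_d(Q(X^\circ),Q(U^\circ)).$$
The same isomorphisms hold for the singular homology of the quotient spaces. The action on $X^\circ$ is free, so $Q(X^\circ)$ and $Q(U^\circ)$ are the smooth singular complexes of the quotient manifolds, and these compute singular homology [12, Theorem 18.7]. Thus the projection $H_d(Q(X))\to H_d(X/\iota)$ is an isomorphism.

A top-dimensional class of the polyhedron $X/\iota$ is determined by its local values at one interior point of each $d$-simplex of the first triangulation. Take these points off the $(d-1)$-skeleton of the second. At each of them both $D$ and $D'$ give the orientation generator, or the only generator if $\Lambda=\mathbb Z/2$. So $D-D'$ bounds in $Q(X)\otimes\Lambda$, and (3.1) applies. ∎

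## IV. THE LOCAL FORMULA AS A PRODUCT OVER TRIANGLES

Let $\phi:X\to M$ be equivariant for an involution $\iota$ with finitely many fixed points. Fix an invariant triangulation, and let $E$ be a sum of oriented selected triangles that is a cycle in $Q(X)$. For the selected triangles $c$ and edges $b$, choose lifts $s_c$ and $s_b$ of $\phi|_c$ and $\phi|_b$ to $Y$. The local formula of [6] is
$$W(E,\phi)=e^{\,i\sum_c\int_cs_c^*B}\ \bigotimes_{b\subset c}hol_{\mathcal L}(s_c|_b,s_b)\ \otimes\bigotimes_{\iota(b)\subset c}hol_{\mathcal K}(s_c\circ\iota|_b,s_b).\tag{4.1}$$
Here $c$ runs over $E$, each side of $c$ has the boundary orientation, and $hol$ denotes parallel transport.

The tensor (4.1) is read as a phase by the following rule. Write each transport as $u(1)\otimes u(0)^{-1}$ for a parallel unit section $u$, and regard $u(0)^{-1}$ as the inverse arrow. The arrows over a given vertex of $X/\iota$ join corners of triangles to ends of edges. One arrow enters and one leaves each corner. Since $\partial E=0$, as many enter as leave each end of an edge. They can therefore be arranged into closed loops. The product along a loop is $\lambda$ or $\lambda n_y$ with $\lambda\in U(1)$. Multiply all these numbers $\lambda$ and the exponential.

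If $X$ is a surface and $E=D$, there is one loop around each vertex, and it is odd exactly at the fixed points. This is the rule of [6, Sec. VI].

**Proposition 1.** There is a homomorphism $h:Q_2^f(M)\to U(1)$ such that
$$h(\partial w)=e^{\,i\int_wH}\qquad\text{for all }w\in Q_3^f(M),\tag{4.2}$$
and such that, for all lifts, all arrangements into loops and both signs of $n$,
$$W(E,\phi)=h(\phi_*E).\tag{4.3}$$

**Proof.** Write $s\sim s'$ for two simplices of $Y$ with the same image in $Q(M)$, that is, when $\pi\circ s'$ equals $\pi\circ s$ or $\Theta\circ\pi\circ s$. We assign phases first to arrows, then to paths, then to triangles. No continuity is required of these assignments.

*1. Arrows.* In each class of points choose a point $y_0$, and for every $y\sim y_0$ an arrow $e_y$ from $y_0$ to $y$. The arrows from $y_0$ to itself form the group $U(1)$ or $U(1)\times\{1,n_{y_0}\}$. Let $\chi$ be its projection to $U(1)$. For an arrow $g$ from $y$ to $y'$, set $\tau(g)=\chi(e_y\,g\,e_{y'}^{-1})$. Then
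$$\tau(gg')=\tau(g)\tau(g'),\qquad\tau(\lambda g)=\lambda\tau(g),\qquad\tau(n_y)=1,\tag{4.4}$$
the last equality by (2.1).

*2. Paths.* For paths $\alpha\sim\beta$, take a parallel unit section $u$ of $\mathcal L$ or $\mathcal K$ along $(\alpha,\beta)$ and set
$$a(\alpha,\beta)=\tau(u(1))/\tau(u(0)).$$
Both bundles are available only if $\pi\circ\alpha$ lies in $M'$. In that case they give the same number, since $n_\alpha u$ is parallel, has the other parity, and satisfies $\tau(n_\alpha u)=\tau(u)$.

By (G1) and (4.4), $a(\alpha,\beta)\,a(\beta,\gamma)=a(\alpha,\gamma)$. Choose a path $\alpha_0$ in each class and put $A(\alpha)=a(\alpha_0,\alpha)$. Then
$$a(\alpha,\beta)=A(\beta)/A(\alpha).\tag{4.5}$$
Extend $A$ multiplicatively to the 1-chains of $Y$.

*3. Triangles.* For a triangle $s$ in $Y$, set
$$h(s)=e^{\,i\int_sB}\big/A(\partial s).\tag{4.6}$$
If $s\sim s'$, then by (4.5) the transport around the boundary of $(s,s')$ is multiplication by $A(\partial s')/A(\partial s)$. Comparison with (G2) gives $h(s)=h(s')$. So $h$ is a function on the basis of $Q_2^f(M)$, and we extend it to a homomorphism. For a tetrahedron $w$ in $Y$ we have $A(\partial\partial w)=1$, whence
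$$h(\partial w)=e^{\,i\int_{\partial w}B}=e^{\,i\int_w\pi^*H}.$$
This is (4.2).

*4. Evaluation.* By (4.4), the number $\lambda$ of a loop is the product of the values of $\tau$ on its arrows. So the phase of (4.1) is obtained by replacing every transport by the corresponding number $a$. By (4.5),
$$W(E,\phi)=\prod_c\frac{e^{\,i\int_cs_c^*B}}{A(\partial s_c)}\ \prod_bA(s_b)^{m_b},$$
where $m_b$ is the coefficient of $b$ in $\partial E\in Q_1(X)$. All $m_b$ vanish, and (4.3) follows.

Finally, reversing the sign of $\tau$ on the odd arrows gives (4.4) with $-n$ in place of $n$. This changes no ratio $a(\alpha,\beta)$, so the same $h$ serves for both signs. ∎

## V. SQUARE ROOT OF THE HOLONOMY

Let $\Sigma$ be a closed oriented surface with an orientation-preserving involution $\vartheta$ having finitely many fixed points. Let $\phi:\Sigma\to M$ be equivariant. By (3.2), formula (4.1) applies to the cycle $D$.

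**Proposition 2.** The phase $W(D,\phi)$ is independent of the lifts, of the sign of $n$, of the selected simplices and of the invariant triangulation.

**Proof.** The phase equals $h(\phi_*D)$ by (4.3). If $D'$ comes from other choices, Lemma 2 gives $D-D'=\partial w$ with $w$ fine. By (4.2),
$$h(\phi_*D)/h(\phi_*D')=e^{\,i\int_w\phi^*H}=1,$$
because the 3-form $\phi^*H$ vanishes on a surface. ∎

**Definition 2** [6]. $\ \sqrt{Hol_{\mathcal G}(\phi)}=W(D,\phi)$.

**Proposition 3.** $\ \Big(\sqrt{Hol_{\mathcal G}(\phi)}\Big)^2=Hol_{\mathcal G}(\phi)$.

**Proof.** Take an invariant triangulation on all of whose simplices $\phi$ lifts to $Y$. The holonomy is, by its standard definition [7], the expression (4.1) with all triangles and edges included and with no factors $hol_{\mathcal K}$. The calculation of step 4 above evaluates it as $h(\phi_*[\Sigma])$. This is $h(\phi_*D)^2$ by (3.2). ∎

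**Remark.** The hypothesis on $M'$ enters only through Lemma 1. For arbitrary $M'$, all our statements hold once a continuous family $n$ obeying (2.1) is given, up to an overall sign. If $n$ is multiplied by a locally constant sign $\epsilon$ on $M'$, the rule of Sec. IV shows that the square root is multiplied by $\prod_v\epsilon(\phi(v))$, with $v$ running over the fixed points of $\vartheta$.

## VI. HOMOTOPIC FORMULA

Let $\mathcal T$ be a compact oriented 3-manifold with boundary $\Sigma$. Suppose that $\vartheta$ extends to an orientation-preserving involution of $\mathcal T$ whose fixed-point set has dimension at most one.

**Proposition 4.** If $\psi:\mathcal T\to M$ is an equivariant extension of $\phi$, then
$$\sqrt{Hol_{\mathcal G}(\phi)}=e^{\frac i2\int_{\mathcal T}\psi^*H}.$$

**Proof.** Take a fine invariant triangulation of $\mathcal T$ and restrict it to $\Sigma$. The tetrahedra are exchanged in pairs, so $[\mathcal T]=2D_{\mathcal T}$ in $Q(\mathcal T)$. Dividing the relation $\partial[\mathcal T]=[\Sigma]$ by 2 gives $\partial D_{\mathcal T}=D_\Sigma$. By (4.2),
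$$h(\phi_*D_\Sigma)=e^{\,i\int_{D_{\mathcal T}}\psi^*H}=e^{\frac i2\int_{\mathcal T}\psi^*H}.\qquad∎$$

## VII. INDEX IN THREE DIMENSIONS

Let $\mathcal R$ be a closed oriented 3-manifold with an orientation-reversing involution $\rho$ having finitely many fixed points. Let $\Phi:\mathcal R\to M$ be equivariant. For a fine invariant triangulation, and $D$, $E$ as in (3.3), consider
$$K_{\mathcal G}(\Phi)=e^{-\frac i2\int_D\Phi^*H}\;W(E,\Phi).\tag{7.1}$$
This is the expression of [6, Sec. IX], after cancellation of the triangles shared by two selected tetrahedra. There it is considered when the selected tetrahedra fill a submanifold with boundary $\mathcal F$, in which case it reads
$$K_{\mathcal G}(\Phi)=e^{-\frac i2\int_{\mathcal F}\Phi^*H}\sqrt{Hol_{\mathcal G}(\Phi|_{\partial\mathcal F})}.$$
We do not need that restriction.

**Proposition 5.** The phase (7.1) equals $\pm1$. It is independent of the lifts, of the sign of $n$, of the selected simplices and of the invariant triangulation.

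**Proof.** On the group of chains $x\in Q_3^f(M)$ whose boundary is divisible by 2, define the homomorphism
$$\kappa(x)=e^{-\frac i2\int_xH}\;h\big(\tfrac12\partial x\big).$$
By (3.3) and (4.3), the phase (7.1) is $\kappa(\Phi_*D)$. For any fine 3-chain $x$ and any fine 4-chain $w$,
$$\kappa(2x)=e^{-i\int_xH}\,h(\partial x)=1,\qquad\kappa(\partial w)=e^{-\frac i2\int_wdH}=1,$$
by (4.2) and by $dH=0$, respectively. The first identity shows that $\kappa^2=1$. By Lemma 2, any two choices of $\Phi_*D$ differ by a chain $2x+\partial w$ with $x$ and $w$ fine, so they give the same value of $\kappa$. ∎

**Remark.** Together with (3.1), the proof shows that $K_{\mathcal G}(\Phi)$ depends only on the class of $\Phi_*D$ in $H_3(Q(M)\otimes\mathbb Z/2)$. In particular, the index is invariant under equivariant homotopies of $\Phi$.
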